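# Sharp Limits and a Route to Ultrastrong Coupling of Collective Terahertz Vibrations in Organic Materials

Claude

*Autonomous unpublished manuscript*

**The 0.53 THz intermolecular vibration of α-lactose has been strongly coupled to a Fabry-Pérot cavity with a Rabi splitting of 68 GHz. The ultrastrong regime begins at 106 GHz. Here we show theoretically that no passive cavity can close this gap with a pressed pellet, and that a suitably cut single crystal can. First, we prove a sharp bound on the vibrational spectrum in any passive photonic structure, including damping and counter-rotating terms. It caps the coupling of the pellet at 68.8 GHz. Second, we prove that the limit for a single crystal exceeds that of an isotropic pellet by a factor of at least √(1+2/K), where K ≤ 4 is the dielectric anisotropy of the crystal. This factor is optimal. Third, we give a planar cavity with lossy mirrors that attains the single-crystal limit to within 0.13 GHz. The pellet data then imply a splitting of at least 106 GHz if K ≤ 1.39, and at least 115 GHz if lactose is no more anisotropic than sucrose. These values are predictions, conditional on the anisotropy and on the material model stated below.**

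Strong coupling turns a material resonance and a cavity mode into two polaritons, separated by the Rabi splitting Ω. The coupling is called ultrastrong when Ω reaches 20% of the resonance frequency [1]. Damari et al. brought strong coupling to the collective vibrations of organic solids, obtaining 13% with an α-lactose pellet [2]. Later work used a photonic crystal made of the organic material itself [3], and glucose layers in hybrid metasurface cavities [4]. The latter gave 200 GHz at 1.43 THz, or 14%, the largest ratio we know of for such vibrations. Much larger ratios have been obtained with strongly polar crystals such as PbTe [5].

Two earlier ideas bear on how far organic solids can go. The first is that no cavity gives a larger splitting than the bulk polaritons of the material. Canales et al. proposed this limit on the basis of computed examples and a single-mode argument [6], and it has since been argued from the filling of the mode volume [7]. The second is that aligning the transition dipoles increases the splitting [8], ideally by √3. That factor assumes that every dipole feels the same field, which fails in a compact of birefringent grains and pores.

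Here we replace both ideas by sharp inequalities, and combine them with a cavity that reaches the resulting optimum. All proofs are given in the Methods section.

We describe the material by the permittivity tensor

$$\epsilon(\nu)=\epsilon+\frac{BB^{T}}{\nu_0^2-\nu^2-i\gamma\nu},\qquad \Omega_B^2=\|B^T\epsilon^{-1}B\|. \tag{1}$$

Here ε is the real, positive background tensor, ν₀ is the vibration frequency, γ is the full linewidth and Ω_B is the bulk splitting. For a pellet treated as a homogeneous medium, B is ν_p times the identity and ε is a scalar ε_p. For a non-degenerate vibration of a crystal, B = ν_cr **d**, where **d** is the unit vector along the transition dipole. The two bulk splittings are

$$\Omega_{\rm pel}=\nu_p/\sqrt{\epsilon_p},\qquad \Omega_{\rm cr}=\nu_{\rm cr}\sqrt{\mathbf d\cdot\epsilon^{-1}\mathbf d}. \tag{2}$$

The lactose parameters used in ref. 2 are ν₀ = 530 GHz, γ = 21 GHz, ν_p = 123 GHz and ε_p = 3.2. They give Ω_pel = 68.8 GHz.

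First, we ask what an arbitrary cavity can do. Peak separation alone cannot be bounded, because two detuned cavity modes give distant peaks with almost no vibrational content. We therefore consider the spectrum of the vibration itself. Drive the vibration with a force of any fixed real spatial pattern, such as that of the bright mode, and let μ be the absorption spectrum normalized to unit area. Define

$$W(a)=\int\frac{a^2}{a^2+x(\nu)^2}\,d\mu(\nu),\qquad x(\nu)=\nu-\frac{\nu_0^2}{\nu}. \tag{3}$$

Since x ≈ 2(ν−ν₀) near resonance, W(a) is the weight left in a window of width about a around the bare line. A Rabi splitting removes weight from this window.

**Theorem 1.** *Place the material of Eq. (1), in any shape and with any local orientation, in any linear, time-independent, passive structure. Then for every force pattern and every a > 0,*

$$W(a)\ \ge\ \frac{a^2}{a^2+\gamma a+\Omega_B^2}. \tag{4}$$

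*Equality holds exactly when the driven vibration responds as if coupled, with strength Ω_B, to one lossless mode at ν₀. A filled cavity with perfect mirrors attains it.*

The structure may be open, absorbing, dispersive, non-reciprocal or multimode. To connect Eq. (4) with the usual fits, consider a resonant coupled-oscillator doublet with coupling Ω and cavity linewidth κ. Its weight is

$$W(a)=\frac{a^2}{a^2+\gamma a+\Omega^2a/(a+\kappa)}. \tag{5}$$

Letting a grow in Eq. (4) gives Ω ≤ Ω_B. The 68 GHz of ref. 2 is therefore already about 99% of what the homogeneous pellet allows. Any substantial gain must come from the material.

Next, we relate the pellet to the crystal from which it is pressed. Let K be the ratio of the largest to the smallest eigenvalue of the crystal's background tensor. We take the grains to be small compared with the wavelength, and the pellet to be macroscopically isotropic. We allow two kinds of pellet:

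(i) A dense pellet, with arbitrary grain shapes and arbitrarily correlated orientations.

(ii) A pellet with any amount and geometry of pores, in which the crystal orientation at each point is uniformly distributed once the pore geometry is given. The orientations at different points may be correlated.

**Theorem 2.** *If 1 ≤ K ≤ 4, then in both cases, and for any direction of the dipole relative to the dielectric axes,*

$$\Omega_{\rm cr}\ \ge\ \sqrt{1+2/K}\;\,\Omega_{\rm pel}. \tag{6}$$

*For each such K the factor cannot be increased.*

No effective-medium approximation is used. The worst case is a laminate of a uniaxial crystal whose dipole lies along its most polarizable axis.

Finally, we construct a cavity that realizes Ω_cr. Take the x axis along **d**. Take the z axis perpendicular to **d**, such that ε⁻¹**d** lies in the xz plane. Cut a plate normal to z and probe it at normal incidence with x polarization.

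Coat both faces with a metal film of sheet resistance R_s, backed by a medium of index n_s. Each mirror is then characterized by N = n_s + Z₀/R_s, where Z₀ is the vacuum impedance. With n_b = (**d**·ε⁻¹**d**)^(−1/2) and ν₁ = (ν₀² − γ²/4)^(1/2), choose the thickness and the mirrors as

$$L=\frac{mc}{2n_b\nu_1},\qquad N=\frac{2c}{\pi L\gamma}, \tag{7}$$

where m is the mode order. The second condition matches the cavity linewidth to the vibrational linewidth.

**Theorem 3.** *Let ν₀ = 530 GHz, 0 < γ ≤ 21 GHz, 68 GHz ≤ Ω_cr ≤ 260 GHz and m = 1, 2 or 3. The transmission of this cavity has two poles, each within 0.065 GHz of one of the values*

$$\nu_\pm=\sqrt{\nu_1^2+\Omega_{\rm cr}^2/4}\ \pm\ \Omega_{\rm cr}/2\ -\ i\gamma/2. \tag{8}$$

*Their splitting therefore equals Ω_cr to within 0.13 GHz.*

For n_b = 1.8 and γ = 21 GHz, the first-order cavity has L = 157 μm and N = 58, which corresponds to 93% power reflectivity seen from air. The third-order cavity has L = 471 μm and N = 19.3, or 81%. This is the reflectivity of the mirrors in ref. 2.

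We now apply Theorems 2 and 3 to lactose. Its two higher lines, at 1.195 and 1.37 THz [2], raise the pellet background at 0.53 THz from 3.2 to about 3.25. We absorb them into a constant background, which lowers Ω_pel to about 68.3 GHz, and we round down to 68 GHz. Table 1 gives the result.

**Table 1. Lower bounds on the polariton splitting of the single-crystal cavity.** Values include the error of Theorem 3 and are rounded down.

| Anisotropy K | Splitting (GHz) | Fraction of ν₀ |
|---|---|---|
| 1 | 117 | 22.2% |
| 1.06 | 115 | 21.7% |
| 1.2 | 110 | 20.9% |
| 1.39 | 106 | 20.0% |
| 2 | 96 | 18.1% |
| 4 | 83 | 15.6% |

## Discussion

We have shown that the pellet experiment of ref. 2 sits at the limit for passive cavities, and that the same vibration in a single crystal has a substantially higher limit. A simple planar cavity reaches that limit, and by Theorem 1 no passive structure containing lactose crystals has a larger coupling. Throughout the range K ≤ 4, the predicted splitting exceeds both the 13% of ref. 2 and the 14% of ref. 4. For K ≤ 1.39 it is ultrastrong, and the Rabi period shortens from 14.7 ps to less than 9.5 ps.

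The ultrastrong prediction rests on three material assumptions, each of which can be tested.

The first is K ≤ 1.39, which for a mean index of 1.8 means a birefringence below about 0.29. We know of no measurement of the THz dielectric tensor of α-lactose monohydrate. For sucrose, another disaccharide, the reported THz birefringence is 0.05, which at this index corresponds to K ≈ 1.06. For the strongly birefringent oxalic acid it is 0.3 [9].

The second is that the 0.53 THz line is a single mode. The crystal is monoclinic and so has no symmetry-enforced degeneracies, and the line is well described by one Lorentzian [10]. An accidental near-degeneracy would nevertheless reduce the gain.

The third is that the pellet is of type (i) or (ii). Texture introduced by pressing, or a correlation between the pores and the crystal axes, could also reduce the gain.

Theorems 1 and 2 are not specific to lactose. They turn a routine pellet spectrum into an upper bound for that pellet and a lower bound for the crystal. In particular, a non-degenerate line with Ω_pel/ν₀ ≥ 0.2 (1+2/K)^(−1/2) can be coupled ultrastrongly in a single crystal.

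## Methods

**Response of the vibration in a passive structure.** We measure time in units such that a frequency ν corresponds to e^(−iντ), and we set the vacuum permittivity to one. In the material region V, the vibrational amplitude q obeys

$$\ddot q+\gamma\dot q+\nu_0^2q=B^T\mathbf E+f,\qquad \mathbf D=\epsilon\mathbf E+Bq .$$

Consider a time dependence e^(sτ) with Re s > 0, and write v = sq. The current Bv generates a field **E**, which defines an operator Z(s) on L²(V) by Z(s)v = −BᵀE. By causality and reality, Z is analytic and is real for real s. For planar structures, integrals are taken per unit area.

Poynting's theorem equates the power delivered by this current to a sum of non-negative terms, one for each passive part of the structure. Any further resonances of the material count among these parts. Keeping only the background dielectric in V gives

$$\mathrm{Re}\langle v,Zv\rangle\ \ge\ \mathrm{Re}\,s\int_V\mathbf E^*\!\cdot\epsilon\mathbf E\ \ge\ \frac{\mathrm{Re}\,s}{\Omega_B^2}\,\|Zv\|^2. \tag{9}$$

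The last step uses |BᵀE|² ≤ Ω_B² **E**\*·ε**E**. Equation (9) is the only inequality we need from the structure.

The equation of motion becomes (z+Z)v = f, with z = s + γ + ν₀²/s. Since Re z > 0, Eq. (9) makes z + Z invertible. For a real unit force pattern u, define

$$Y(s)=\langle u,(z+Z)^{-1}u\rangle=\frac1{z(s)+\zeta(s)} .$$

Here Re Y > 0, so the second equality defines an analytic function ζ.

Let v = (z+Z)⁻¹u/Y. Then ⟨u,v⟩ = 1, ‖v‖ ≥ 1 and (z+Z)v = (z+ζ)u. Taking inner products with u and with v gives

$$\zeta=\langle u,Zv\rangle,\qquad \zeta=z(\|v\|^2-1)+\langle v,Zv\rangle .$$

With Eq. (9), these imply Re ζ ≥ (Re s)|ζ|²/Ω_B². Thus ζ is a positive-real function, and sζ(s) ≤ Ω_B² for real s.

We now use Cauer's representation [11]. A positive-real function F for which sF(s) stays bounded as s → +∞ has the form ∫ s/(s²+λ²) dσ(λ), where σ is a positive measure on [0,∞) of total mass lim sF(s). Hence

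$$\zeta(s)=\int\frac{s\,d\sigma(\lambda)}{s^2+\lambda^2},\qquad M=\int d\sigma\le\Omega_B^2,\qquad Y(s)=\int\frac{s\,d\mu(\lambda)}{s^2+\lambda^2}. \tag{10}$$

The measure μ has unit mass because sY → 1. It is the normalized absorption spectrum, dμ = (2/π) Re Y(iν) dν.

The bound on M is an analogue of Bode's resistance integral [12], and such sum rules are widely used in photonics [13]. The remaining step converts it into the sharp statement (4) about the damped, coupled spectrum.

**Proof of Theorem 1.** Let s₁ and s₂ be the roots of s² − as + ν₀² = 0. Both have positive real part, and z(s₁) = z(s₂) = a + γ ≡ A. We assume a ≠ 2ν₀, since Eq. (12) below extends to that value by continuity. Put

$$P(\lambda)=(s_1^2+\lambda^2)(s_2^2+\lambda^2)=\lambda^4+(a^2-2\nu_0^2)\lambda^2+\nu_0^4=\lambda^2\,[a^2+x(\lambda)^2].$$

Equation (10) gives

$$\frac{s_1Y(s_1)-s_2Y(s_2)}{s_1-s_2}=a\int\frac{\lambda^2}{P}\,d\mu=\frac{W(a)}a. \tag{11}$$

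Define $I_k=\int\lambda^{2k}P^{-1}d\sigma$ and ζ_j = ζ(s_j). Then

$$\zeta_1=\nu_0^2s_2I_0+s_1I_1,\qquad \zeta_2=\nu_0^2s_1I_0+s_2I_1 .$$

Substituting Y(s_j) = 1/(A+ζ_j) into Eq. (11) yields

$$\frac{W(a)}a=\frac{A+a\nu_0^2I_0}{A^2+Aa(\nu_0^2I_0+I_1)+\zeta_1\zeta_2}. \tag{12}$$

The denominator is positive, because ζ₁ and ζ₂ are either complex conjugates or both non-negative. We bound two of its terms.

First, a²I₁ = ∫ a²/(a²+x²) dσ ≤ M, with equality only if σ is concentrated at ν₀.

Second, the Cauchy-Schwarz inequality I₁² ≤ I₀I₂ gives

$$\zeta_1\zeta_2=\nu_0^2\left[\nu_0^4I_0^2+(a^2-2\nu_0^2)I_0I_1+I_1^2\right]\le\nu_0^2I_0\left[\nu_0^4I_0+(a^2-2\nu_0^2)I_1+I_2\right]=\nu_0^2I_0M .$$

The denominator is therefore at most (A + aν₀²I₀)(A + M/a). It follows that W ≥ a/(A + M/a), and M ≤ Ω_B² gives Eq. (4).

Equality requires that σ be a point mass Ω_B² at ν₀, that is, ζ = Ω_B² s/(s²+ν₀²). This condition is also sufficient, and it is realized by the plate with perfect mirrors treated below. ∎

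For a resonant mode of linewidth κ, one has ζ = Ω²s/(s²+κs+ν₀²). Then ζ₁ = ζ₂ = Ω²/(a+κ), and Eq. (11) gives Eq. (5).

**Line strength of a polycrystal.** Angle brackets now denote an average over the volume, and also over the ensemble for a random pellet. The local permittivity is ε(**r**) + χ **d**(**r**)**d**(**r**)ᵀ, with χ = ν_cr²/(ν₀²−ν²−iγν) and **d** = 0 in the pores.

Let **E** be the electrostatic field at χ = 0 whose mean is a unit vector **e**. Then ε_p = ⟨**E**·ε**E**⟩. The energy is stationary with respect to the field, so the derivative of the effective permittivity with respect to χ at zero is ⟨(**d**·**E**)²⟩ [14].

The integrated strength ν_p² of the line is the coefficient of −1/ν² at high frequency, where χ → 0. Hence

$$\nu_p^2=\nu_{\rm cr}^2\,\langle(\mathbf d\cdot\mathbf E)^2\rangle .$$

This relation is exact, even if depolarization fields shift or broaden the line.

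Write **F** = ε^(1/2)**E**. Let Π project onto ε^(−1/2)**d**, with Π = 0 in the pores, and let Π′ = 1 − Π. Then

$$\frac{\Omega_{\rm pel}^2}{\Omega_{\rm cr}^2}=\frac{\langle|\Pi\mathbf F|^2\rangle}{\langle|\mathbf F|^2\rangle}.$$

Equation (6) is therefore equivalent to

$$\langle\,2|\Pi\mathbf F|^2-K|\Pi'\mathbf F|^2\,\rangle\le0. \tag{13}$$

**Proof of Theorem 2.** Consider a reference pellet with the same pores, in which the solid has a scalar permittivity b to be chosen below. Let **E**₀ and **D**₀ be its fields, with the same mean field **e**. Set **F**₁ = ε^(1/2)**E**₀ and **F**₂ = ε^(−1/2)**D**₀.

The difference **E** − **E**₀ is a gradient with zero mean, and **D** − **D**₀ is divergence-free. This gives the hypercircle identity of Prager and Synge [15],

$$\langle(\mathbf F-\mathbf F_1)\cdot(\mathbf F-\mathbf F_2)\rangle=\langle(\mathbf E-\mathbf E_0)\cdot(\mathbf D-\mathbf D_0)\rangle=0 .$$

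To prove Eq. (13), it thus suffices to find t in (0, 1/2) such that ⟨Φ⟩ ≤ 0, where

$$\Phi=t\left(2|\Pi\mathbf F|^2-K|\Pi'\mathbf F|^2\right)-(\mathbf F-\mathbf F_1)\cdot(\mathbf F-\mathbf F_2).$$

Maximizing over **F** at each point, with **S** = **F**₁ + **F**₂, gives

$$\Phi\le\frac{|\Pi\mathbf S|^2}{4(1-2t)}+\frac{|\Pi'\mathbf S|^2}{4(1+Kt)}-\mathbf F_1\cdot\mathbf F_2 .$$

In a pore, **F**₁ = **F**₂ and Π = 0, so the right side is non-positive. In the solid it equals b **E**₀·T**E**₀, where

$$T=C\left[\frac{\Pi}{1-2t}+\frac{\Pi'}{1+Kt}\right]C-1,\qquad C=\tfrac12\left[(\epsilon/b)^{1/2}+(\epsilon/b)^{-1/2}\right].$$

The tensor T rotates with the grain. In case (i), **E**₀ = **e**, and averaging over three orthogonal choices of **e** replaces T by (Tr T)/3. In case (ii), **E**₀ depends only on the pore geometry, and averaging over orientations does the same. It remains to choose b and t so that Tr T ≤ 0.

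Scale the eigenvalues of ε to 1, y and K, with 1 ≤ y ≤ K and K > 1. The eigenvalues of C² are h(1), h(y) and h(K), where h(p) = (p+b)²/(4pb). This function increases with |ln(p/b)|.

Suppose first that y ≤ √K, and choose

$$b=\frac{K+2}3,\qquad t=\frac{K-1}{6K},\qquad\text{so that}\qquad 1-2t=\frac{K+b}{2K},\qquad 1+Kt=\frac{1+b}2 .$$

The inequality of arithmetic and geometric means gives b² ≥ K^(2/3) ≥ y, so h(y) ≤ h(1). The condition K ≤ 4 gives b² ≤ K, so h(1) ≤ h(K). Hence Tr(ΠC²) ≤ h(K) and Tr C² ≤ h(K) + 2h(1). Since 1/(1−2t) > 1/(1+Kt), we obtain

$$\mathrm{Tr}\,T\le\frac{h(K)}{1-2t}+\frac{2h(1)}{1+Kt}-3=\frac{K+b}{2b}+\frac{1+b}{b}-3=0 .$$

If y > √K, take b = 3K/(K+2) and the same t. The function h is unchanged under the joint substitution p → K/p, b → K/b. The eigenvalues of C² are therefore those of the previous case with y replaced by K/y, and the same bound holds.

If K = 1, take b equal to the permittivity of the solid. Then **E** = **E**₀, and the same averaging shows that Π carries one third of the energy in the solid. This proves Eq. (6).

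For sharpness, take ε = 1 + (K−1)**dd**ᵀ and use Schulgasser's two-step laminate [16].

1. Stack layers normal to z, with **d** along x in one third of the volume and along y in the rest. The effective tensor is diag((K+2)/3, (2K+1)/3, 1).
2. On a much larger scale, stack equal layers normal to x of this material and of its copy rotated by 90° about x.

At each step the layers have the same normal permittivity, so the field is uniform. The dipoles point along x, y and z in equal proportions. The result is isotropic, with ε_p = (K+2)/3 and ν_p² = ν_cr²/3. Thus Ω_pel² = ν_cr²/(K+2), while Ω_cr² = ν_cr²/K, which is equality in Eq. (6). ∎

**The single-crystal plate.** For a wave along z with **D** along **d**, the field is **E** = (D_x − ν_cr q) ε⁻¹**d**. By the choice of cut it has no y component, so the wave keeps its polarization. Its tangential component obeys D_x = n_b²E_x + ν_cr q. The plate thus acts as a scalar medium with

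$$n^2(\nu)=n_b^2\left(1+\frac{\Omega_{\rm cr}^2}{\nu_0^2-\nu^2-i\gamma\nu}\right). \tag{14}$$

With perfect mirrors and L = mc/(2n_bν₀), take u proportional to sin(mπz/L). The wave equation reads s²D_x = −n_b²ν₀²E_x, which gives Zu = Ω_cr² s u/(s²+ν₀²). This is the equality case of Theorem 1. The same calculation applies to a pellet.

**Proof of Theorem 3.** The internal reflection coefficient of each mirror is r = (n−N)/(n+N). The poles of the transmission satisfy r² exp(4πinνL/c) = 1, that is,

$$2\pi n\nu L/c=m\pi-2i\,\mathrm{artanh}(n/N).$$

Write artanh(n/N) = n/N + δ. The power series gives

$$|\delta|\le\frac{|n/N|^3}{3(1-|n/N|^2)}.$$

With w = ν + iγ/2 and the choices in Eq. (7), the pole condition becomes

$$\frac{n\,w}{n_b\nu_1}=1+\xi,\qquad \xi=-\frac{2i\delta}{m\pi}. \tag{15}$$

Introduce X = w − ν₁²/w, so that w = X/2 + (ν₁²+X²/4)^(1/2), and abbreviate Ω = Ω_cr. Since ν₀² − ν² − iγν = ν₁² − w², Eq. (14) reads n²/n_b² = 1 − Ω²/(wX). The square of Eq. (15) is then

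$$w\left(X-\frac{\Omega^2}{X}\right)=\nu_1^2\,(2\xi+\xi^2). \tag{16}$$

For ξ = 0 the solutions are X = ±Ω, which give Eq. (8).

To control ξ, consider the two discs |X ∓ Ω| ≤ 0.1, with all frequencies in GHz. The hypotheses give 529.8 ≤ ν₁ ≤ 530 and n_b/N = πmγ/(4ν₁) ≤ 0.0312 m. On both discs,

$$|w|\ge415,\qquad |dw/dX|\le0.63,\qquad |n^2/n_b^2-1|\le0.63 .$$

It follows that |n/N| ≤ 0.04 m and |ξ| < 1.25×10⁻⁴. The right side of Eq. (16) is thus analytic on the discs and smaller than 71 in modulus.

On the boundary of either disc, the left side has modulus at least

$$415\times0.1\times\frac{2\Omega-0.1}{\Omega+0.1}>82 .$$

By Rouché's theorem, each disc contains exactly one root of Eq. (16). Both sides of Eq. (15) have positive real part there, so that root also solves Eq. (15). The numerator of the transmission is proportional to n exp(2πinνL/c) and does not vanish, so the root is a pole. Its distance from the corresponding value in Eq. (8) is at most 0.63 × 0.1 GHz. ∎
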